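# The Ultimate Range of Resonant Control of Elastic Collisions in a Fermi Gas of Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the thermally averaged collision cross section of a two-component gas can be lowered by any short-range control, including any number of Feshbach resonances. For a van der Waals interaction of length $\beta$ the minimum is $(2\pi^3/33075)\beta^8k_T^6$, where $k_T$ is the thermal wave number. In a colder regime governed by the magnetic dipole interaction, it is $2/5$ of the dipolar Born cross section. Both values are asymptotically exact and are approached by explicit lossless arrangements of molecular levels. For $^{40}$K at 5 μK the leading-order range of control lies between $3\times10^7$ and $1.5\times10^8$, compared with the factor of nearly $10^3$ first demonstrated at the 202 G resonance.

PACS number(s): 34.50.-s, 03.65.Nk, 05.30.Fk

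---

Feshbach resonances allow collisions in an ultracold gas to be switched on and off [1]. Loftus *et al.* [2] brought this ability to the Fermi gas, varying the elastic cross section of $^{40}$K by nearly three orders of magnitude at 5 μK. The position of their resonance has since been refined to about 0.01 G [3]. The peak cross section is set by unitarity, so the range of control depends on how small the minimum can be made. At a zero of the scattering length there remain an effective-range term [4], $p$-wave scattering, and the universal dipolar cross section [5,6]. Additional fields can reshape the energy dependence of the phase shift [7,8], and cancellation of partial waves has been proposed for cloaking matter waves [9]. Causality must limit such schemes [10], as it limits electromagnetic cloaks [11]. For van der Waals forces, causality is known to bound the short-range effective-range parameter [12], and individual resonances with $l\ge3$ are known to have little effect on the threshold law [13]. To our knowledge, the lowest cross section allowed to an arbitrary control has not been found.

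In this Letter we derive that minimum and construct controls that approach it. The result is theoretical. It extends the attainable range of control and shows where that range ends, but it does not improve the measured position or width of the resonance.

We consider two atoms of mass $m$ in different internal states, in units where the collision energy is $E=k^2$. Beyond a radius $R$ the entrance channel is uncoupled and has the potential

$$U=-\frac{\beta^4}{r^6}+\frac{2D(1-3\cos^2\theta)}{r^3}.\tag{1}$$

Here $\beta=(mC_6/\hbar^2)^{1/4}$, and $D=m\mu_0\mu_1\mu_2/8\pi\hbar^2$ for magnetic moments $\mu_1,\mu_2$. A *control* is any self-adjoint Hamiltonian $H$ with this exterior. It may be anisotropic or nonlocal, may contain any number of open or closed channels, and may be chosen anew at each temperature. We fix $R\ge\beta$, which includes every control of shorter range.

Partial waves are labeled by $\alpha=(l,M)$, and the elastic block of the scattering matrix is $1+2ikf$. The total cross section, averaged over incident directions, obeys

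$$\sigma=\frac{4\pi}{k}\sum_\alpha{\rm Im}f_{\alpha\alpha}\ \ge\ 4\pi\sum_{\alpha'\alpha}|f_{\alpha'\alpha}|^2 .\tag{2}$$

The right side is the elastic cross section, and equality holds in the absence of loss. An overbar denotes the flux-weighted thermal average $\int_0^\infty(\cdots)\,xe^{-x}dx$, where $x=k^2/k_T^2$ and $k_T^2=mk_BT/\hbar^2$. The unitarity-limited $s$-wave peak is $4\pi/k_T^2$.

Let $\sigma_{\min}$ be the infimum of $\bar\sigma$ over all controls, and define

$$\sigma_6=\frac{2\pi^3}{33075}\,\beta^8k_T^6,\qquad \sigma_3=\frac{64\pi}{45}\,D^2 .$$

We show that, in the limit $k_TR\to0$ with $D/k_TR^2\to0$,

$$[1-o(1)]\left(\sigma_6+\tfrac{3}{35}\sigma_3\right)\le\sigma_{\min}\le[1+o(1)]\left(\sigma_6+\tfrac25\sigma_3\right).\tag{3}$$

If in addition $D/k_T^2R^3\to\infty$, then

$$\sigma_{\min}=[1+o(1)]\,\tfrac25\,\sigma_3 .\tag{4}$$

The ratio of the $s$-wave peak to the minimum is therefore known within a factor $14/3$ throughout, and exactly in two regimes:

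$$\frac{4\pi/k_T^2}{\sigma_{\min}}\simeq\begin{cases}\dfrac{66150}{\pi^2}\,(k_T\beta)^{-8}, & D\ll k_T^3\beta^4,\\[2mm] \dfrac{225}{32}\,(k_TD)^{-2}, & D\gg k_T^2R^3 .\end{cases}\tag{5}$$

The constants come from the Born amplitudes of the tail [5,14],

$$f^B_{\alpha'\alpha}=c_l\beta^4k^3\delta_{\alpha'\alpha}+DA_{\alpha'\alpha},$$

$$c_l=\frac{3\pi}{(2l+5)(2l+3)(2l+1)(2l-1)(2l-3)},\qquad A_{\alpha'\alpha}=4\langle Y_{\alpha'}|P_2|Y_\alpha\rangle\int_0^\infty j_{l'}j_l\,\frac{dr}{r}.$$

For $l\le1$, where the van der Waals integral diverges, $c_l$ is defined by this formula. With $p_l=(2l+3)(2l+1)(2l-1)(2l-3)$ we have $(2l+1)c_l^2=(9\pi^2/16)(p_l^{-2}-p_{l+1}^{-2})$. The sum over $l\ge3$ telescopes to $(\pi/1260)^2$. Since $\overline{x^3}=24$, these waves contribute $\sigma_6$.

The radial integral in $A$ is $1/[2l(l+1)]$ for $l'=l$ and $1/[6(l+1)(l+2)]$ for $l'=l+2$, and the $s$-$s$ element is zero. The $p$-wave elements are $2/5$ for $M=0$ and $-1/5$ for $M=\pm1$. The sum of all $|A_{\alpha'\alpha}|^2$ is $16/45$, which gives $\sigma_3$. The $p$-$p$, $s$-$d$, $d$-$d$ and $p$-$f$ blocks, including transposes, supply $6/25$, $2/45$, $2/63$ and $2/225$. The remaining elements belong to the set

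$$\mathcal R=\{l,l'\ge2,\ l+l'\ge6\}$$

and supply $3/35$ of the total. The two tails do not interfere in these sums, because $\sum_MA_{\alpha\alpha}=0$.

To compare different controls we use one fixed reference potential. From here on $R=1$ and $L=\ln(1/k_T)$. Unless stated otherwise, $x$ lies in a compact subinterval of $(0,\infty)$, and all constants are independent of the control. The reference $U^0$ equals $U$ for $r>1$ and a constant $V_0$ for $r<1$, chosen so that the scattering length vanishes at $D=0$. The corresponding radial function obeys

$$u(r)=r-\beta^4\int_r^\infty(r'-r)\,u(r')\,r'^{-6}dr'\qquad(r\ge1),$$

so that $11/12\le u/r<1$ and $1<u'(1)\le5/4$. The matching condition $\sqrt{V_0}\coth\sqrt{V_0}=u'(1)/u(1)$ then gives $0<V_0<1.2$. Hence

$$\int_0^\infty r\max_\theta|U^0|\,dr\le0.85+4D<1,$$

and the Born series for the reference states $\psi^\pm_\alpha$ converges uniformly at every energy.

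Inserting $|j_l(kr)|\lesssim\min[(kr)^l,(kr)^{-1}]$ in this series gives $|\psi^\pm_\alpha-j_lY_\alpha|\lesssim\eta_l$, where

$$\eta_l=k^l+DkL\quad(l\le3),\qquad \eta_l=(k^4+Dk)L\quad(l\ge4).\tag{6}$$

Beyond first order, the reference amplitude $f^0_{\alpha'\alpha}$ is bounded by $\eta_l\int|U^0j_{l'}|\,d^3r$, with $l$ and $l'$ interchangeable. The integral is always $O(1)$. It is $O(k+D)$ for $l'=1$ and $O[(k^3+D)L]$ for $l'\ge3$. Writing $\epsilon=k_T^2+Dk_TL$, we obtain

$$f^0=f^B+o(k^3+D)\ \text{ on }\mathcal R,\qquad f^0=DA+O(\epsilon)\ \text{ for every element}.\tag{7}$$

The $s$-$s$ element needs a separate remark. It is $O(k^2)$ at $D=0$, its term linear in $D$ vanishes on angular integration, and the rest is $O(D^2)$.

We also need the energy dependence of the lowest waves at $r\le4$,

$$\psi^\pm_\alpha=k^l\varphi_\alpha+O(\epsilon)\qquad(l\le1).\tag{8}$$

Here $\varphi_\alpha$ is the zero-energy solution, taken with $D$ included for $l=0$ and at $D=0$ for $l=1$. To check Eq. (8), subtract the two Lippmann-Schwinger equations. The free kernel changes by $\pm ik/4\pi+O(k^2|\mathbf r-\mathbf r'|)$, and never by more than $O(k)$. The constant term multiplies the integral of $\varphi_\alpha$ against the isotropic part of $U^0$. That integral vanishes for $l=1$, and is $O(D)$ for $l=0$ by the choice of $V_0$. The dipolar part contributes $O(DkL)$, and expanding $j_l$ contributes $O(k^2)$.

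The amplitude for an arbitrary control is related to $f^0$ by an exact identity. Let $\chi(r)$ rise smoothly from 0 at $r=2$ to 1 at $r=3$. The sources

$$s^\pm_\alpha=(H-E)\chi\psi^\pm_\alpha=-[\nabla^2,\chi]\psi^\pm_\alpha$$

are confined to this shell and do not depend on the control. With $G(z)=(H-z)^{-1}$, the scattering state is $\chi\psi^+_\alpha-\Psi$, where $\Psi=G(E+i0)s^+_\alpha$. The function $\chi\Psi$ is an outgoing solution of the reference equation with source $\chi s^+_\alpha-[\nabla^2,\chi]\Psi$. Projecting this source on $\psi^-_{\alpha'}$ and integrating by parts gives, for almost every $E$,

$$f_{\alpha'\alpha}=f^0_{\alpha'\alpha}-\langle\chi\psi^-_{\alpha'}|s^+_\alpha\rangle+\langle s^-_{\alpha'}|G(E+i0)|s^+_\alpha\rangle .\tag{9}$$

By elliptic regularity, the bounds (6) and (8) carry over to the sources and all their spatial derivatives.

The last term of Eq. (9) can be large at a resonance, but causality prevents it from being large at most thermal energies. Let $F$ be a Herglotz function, meaning one that is analytic with ${\rm Im}F\ge0$ in the upper half plane, and let $z_T=ik_T^2$. The function ${\rm Re}(-iF)^{1/2}$ is harmonic and lies between $|F|^{1/2}/\sqrt2$ and $|F|^{1/2}$. Its Poisson average on the real axis is at most its value at $z_T$, and $xe^{-x}\lesssim1/(1+x^2)$. Therefore

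$$\overline{|F|^{1/2}}\le C\,|F(z_T)|^{1/2}.\tag{10}$$

This is Kolmogorov's inequality [15], and its use for resolvents follows the fractional-moment method of localization theory [16]. We write $X=O_P(y)$ if the thermal probability of $|X|>Ky$ tends to zero as $K\to\infty$, uniformly in the control and in $T$. We write $X=o_P(y)$ if, for every $K>0$, that probability vanishes as $T\to0$.

Take a fixed source $g$ and any real $h$, and put $F=\langle g|G|g\rangle-h$ and $\xi=|F(z_T)|$. The resolvent identity gives

$$\|G(\pm z_T)g\|^2={\rm Im}F(z_T)/k_T^2\le\xi/k_T^2 .$$

For a unit vector $g'$, form $g''=tg+e^{i\phi}g'/t$ with $t^2=1/(k_T\xi^{1/2})$. The Herglotz function $\langle g''|G|g''\rangle-t^2h$ is at most $4\xi^{1/2}/k_T$ in modulus at $z_T$. Applying Eq. (10) at $\phi=0,\pi/2,\pi,3\pi/2$ and combining the four results yields

$$\overline{|\langle g'|G|g\rangle|^{1/2}}\lesssim(\xi^{1/2}/k_T)^{1/2},$$

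and likewise with $g$ and $g'$ exchanged. For $h=0$ we always have $\xi\le\|g\|^2/k_T^2$.

These bounds extend to smooth sources that depend on energy. Expand each source in a Fourier series on a cube containing the shell, and restrict the modes to the shell. The coefficients decrease faster than any power, and $|\sum X_j|^{1/2}\le\sum|X_j|^{1/2}$. For sources $s,s'$ whose spatial derivatives of every order are $O(\eta),O(\eta')$, we conclude that

$$\langle s'|G|s\rangle=O_P(\eta\eta'/k_T^2),\qquad \langle s'|G|g\rangle,\ \langle g|G|s'\rangle=O_P(\eta'\xi^{1/2}/k_T).\tag{11}$$

The lower bound in Eq. (3) now follows. On $\mathcal R$, Eq. (6) gives

$$\eta_l\eta_{l'}/k_T^2\lesssim(k^4+Dk+D^2)L^2=o(k^3+D).$$

Equations (7), (9) and (11) then show that $f=f^B+o_P(k^3+D)$ on $\mathcal R$. Discarding energies of vanishing probability can only lower the mean of $|f|^2$. We keep finitely many elements in Eq. (2), take the limit, and then enlarge the set of elements and the interval of $x$. The result is $\sigma_6+\frac3{35}\sigma_3$. This bound holds for the elastic cross section alone, even when there is loss.

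To obtain the lower bound in Eq. (4), suppose that $k_T^2\ll D\ll k_T$. Then $\epsilon=o(D)$ and $\epsilon/k_T=o(D^{1/2})$. We may assume $\bar\sigma\lesssim D^2$, since otherwise there is nothing to prove, and so $f_{\alpha\alpha}=O_P(D)$.

Sources with $l\ge2$ are $O(\epsilon)$. For $l\le1$, Eq. (8) gives $s_\alpha^\pm=x^{l/2}g_\alpha+O(\epsilon)$ with $g_\alpha$ independent of energy. Define $F_\alpha=\langle g_\alpha|G|g_\alpha\rangle-h_\alpha$, where $h_\alpha=k_T^l\langle\chi\varphi_\alpha|g_\alpha\rangle$ is real, and let $\xi=|F_\alpha(z_T)|$. Equations (7), (9) and (11) give

$$f_{\alpha\alpha}=DA_{\alpha\alpha}+x^lF_\alpha+O_P(\epsilon\xi^{1/2}/k_T)+o_P(D).\tag{12}$$

Thus $|F_\alpha|\lesssim D+\epsilon\xi^{1/2}/k_T$ with probability at least one half. Applying Eq. (10) to the Herglotz function $-1/F_\alpha$ transfers this bound to $\xi$ itself, whence $\xi=O(D)$. All errors in Eq. (12) are then $o_P(D)$. By Eq. (11), every element with $\max(l,l')\ge2$ equals $DA+o_P(D)$. Together these elements contribute $(16/45-6/25)D^2=26D^2/225$ to the sum in Eq. (2).

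The two repulsive $p$ waves, $M=\pm1$, contribute as well. Regard $F=F_\alpha/D$ as a function of $x$, and set $\tilde F=(f_{\alpha\alpha}/D+\frac15)/x$. Equation (12) states that $F-\tilde F=o_P(1)$. On a compact interval $I\subset(0,\infty)$, Eq. (2) shows that $\int_I|\tilde F|^2$ is bounded, that ${\rm Im}\tilde F\ge0$, and that $\int_I{\rm Im}\tilde F\to0$.

For $\lambda>0$, the map $\zeta\mapsto\zeta/(1-i\zeta/\lambda)$ preserves the upper half plane. There it is bounded by $\lambda$, has Lipschitz constant 1, and differs from $\zeta$ by at most $|\zeta|^2/\lambda$. It therefore turns $F$ into a bounded Herglotz function $F_\lambda$ with

$$\int_I|F_\lambda-\tilde F|\,dx+\int_I{\rm Im}F_\lambda\,dx\le C/\lambda+o(1).$$

Let $w\ge0$ be smooth and supported inside $I$. In the dispersion relation for $F_\lambda$, spectral weight outside $I$ produces an increasing function on $I$, which contributes a nonnegative amount to $-\int w'\,{\rm Re}F_\lambda$. The weight inside $I$ contributes at least $-C_w\int_I{\rm Im}F_\lambda$, because the Hilbert transform of $w'$ is bounded. Taking $T\to0$ and then $\lambda\to\infty$, we find

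$$\liminf\left(-\int w'\,{\rm Re}\tilde F\,dx\right)\ge0 .$$

With $\rho=-w'e^x/x^2$, this says that $\overline{\rho\,{\rm Re}f_{\alpha\alpha}}/D\ge-\bar\rho/5-o(1)$. Choose $w$ to be $x^3e^{-x}$, cut off smoothly on a logarithmic scale at small and large $x$. As the cutoffs are removed, $\rho\to x-3$ in thermal mean square, so $\bar\rho\to-1$ and $\overline{\rho^2}\to3$. The Cauchy-Schwarz inequality gives

$$\overline{|f_{\alpha\alpha}|^2}\ge[1-o(1)]\,D^2/75\qquad(l=1,\ M=\pm1).\tag{13}$$

The total is $4\pi(26/225+2/75)D^2=\frac25\sigma_3$, as claimed.

It remains to build a control that reaches the upper bound in Eq. (3). We start from $U^0$. For a fixed central potential with a van der Waals tail, zero scattering length and no state at threshold, the known threshold expansions [14] are

$$f^0_{l=0}=-b_0k^2+c_0\beta^4k^3,\qquad f^0_{l=1}=b_1k^2+c_1\beta^4k^3,\qquad f^0_{l=2}=c_2\beta^4k^3,\tag{14}$$

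up to $O(k^4|\ln k|)$. The usual Wronskian identity gives $b_0=\int_0^\infty(r^2-u^2)\,dr$. This is positive, because $u<r$ outside the core and $u$ is convex inside it.

The higher waves can be treated together. The part of a plane wave with $l\ge3$ is $O[\min(k^3r^3,1)]$, so the argument for Eq. (7) shows that their amplitudes have the Born form up to $O(k^6L)$ in Hilbert-Schmidt norm. Turning on $D$ adds $DA+O(Dk+D^2)$ in the same norm. Indeed, at $D=0$ the scattered wave consists of an isotropic part $O(1/r)$ and a remainder $O(k/r)$. The dipolar potential couples the isotropic part only to $d$ waves, so both parts correct $DA$ by $O(Dk)$.

We now couple closed-channel levels to the nine waves with $l\le2$, through form factors $v_\alpha=v_l(r)Y_\alpha$ confined to $r<1$. They are normalized so that $\langle v_\alpha|\psi_\alpha^\pm\rangle=k^l[1+O(k^2L)]$ at $D=0$. Levels with energies $E_j$ and squared couplings $\gamma_j>0$ define

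$$\Lambda_\alpha(E)=\sum_j\frac{\gamma_j}{E_j-E},$$

and every real rational Herglotz function that vanishes at infinity has this form. Eliminating the levels gives exactly

$$f=f^0+W^{-\dagger}(\Lambda^{-1}-\Sigma)^{-1}W^+ .$$

Here $W^\pm_{\alpha\alpha'}=\langle v_\alpha|\psi^\pm_{\alpha'}\rangle$, and $\Sigma$ is the matrix of the reference resolvent between the $v_\alpha$. Write $\Sigma=\Sigma_0+\Delta$, where $\Sigma_0$ is the real diagonal value at $E=D=0$. For any real rational Herglotz function $\Gamma_\alpha$ vanishing at infinity, $\Lambda=\Gamma/(1+\Sigma_0\Gamma)$ is admissible, and

$$f=f^0+W^{-\dagger}(1-\Gamma\Delta)^{-1}\Gamma\,W^+ .\tag{15}$$

To leading order, $f_{\alpha\alpha}$ gains the term $k^{2l}\Gamma_\alpha$.

The nonanalytic $k^3$ terms in Eq. (14) can be cancelled with the rational function

$$q(x)=\frac1N\sum_{j=1}^N\frac{\sec^2\theta_j}{x+\tan^2\theta_j}=\frac1{\sqrt x}\,\frac{1-y^{2N}}{1+y^{2N}},$$

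where $\theta_j=(2j-1)\pi/4N$ and $y=(\sqrt x-1)/(\sqrt x+1)$. This is the midpoint rule for $x^{-1/2}=(2/\pi)\int_0^{\pi/2}d\theta/(x\cos^2\theta+\sin^2\theta)$, and it increases to $x^{-1/2}$ as $N\to\infty$. With a small number $\nu>0$, we choose

$$\begin{aligned}
\Gamma_{l=0}&=b_0E-c_0\beta^4k_T^3\,x^2q,\\
\Gamma_{l=1}&=-b_1-c_1\beta^4k_T\,xq+\begin{cases}-\dfrac{2D}{5(E+\nu k_T^2)},&M=0,\\[2mm] \dfrac{D}{15k_T^2},&M=\pm1,\end{cases}\\
\Gamma_{l=2}&=-c_2\beta^4q/k_T .
\end{aligned}\tag{16}$$

The $d$-wave levels are omitted when $D>k_T^{5/2}$, since the term they would cancel is then $o(D)$.

Because $c_0,c_2>0>c_1$, every pole in Eq. (16) has the Herglotz sign. The polynomial parts are supplied by distant levels. For $l=0$ this part is $d_0+d_1E$, with $d_0=O(k_T^3)$ and $d_1\to b_0>0$. We replace it by $\gamma_+/(1-E)-\gamma_-/(1+E)$, where $\gamma_\pm=(d_1\pm d_0)/2>0$. For $l=1$ it is a constant $d$, which we replace by $d/(1-E\,{\rm sgn}\,d)$. These replacements change $f$ by $O(k^4+Dk^2)$. The control has at most $9N+6$ levels and no loss.

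The corrections in Eq. (15) are small at fixed $N$ and $\nu$. The kernel expansion used for Eq. (8) shows that $\Delta$ is $O(k)$ in the $s$-$s$ element, $O(k^2+D)$ in the $p$-$p$ and $d$-$d$ blocks, and $O(D)$ in the $s$-$d$ block. It vanishes between opposite parities. The dipolar corrections to the rows of $W^\pm$ are $O(D)$ for even $l$ and $O(DkL)$ for $l=1$. The three functions in Eq. (16) are $O(k^2)$, $O(1+D/k^2)$ and $O(1/k)$, so $\Gamma\Delta\to0$. The resulting errors in $f$ are

$$O\!\left[(k^2+D)^3/k^2+(k^2+D)^2L\right]\ \text{ for odd }l,\qquad O(k^{7/2}+Dk^2)\ \text{ for even }l .$$

Both are $o(k^3+D)$, since $D\ll k$.

Written in terms of $k_T$, these estimates hold for all $x\le k_T^{-1/2}$ with polynomial factors in $x$, which the thermal weight absorbs. At larger $x$ we have $\sigma\lesssim1+k^{-2}$, because $f^0$ is bounded and the levels change the scattering matrix by rank at most nine. That region is exponentially negligible.

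The surviving van der Waals amplitudes for $l\le2$ are $c_l\beta^4k_T^3x^2(x^{-1/2}-q)$. The dipolar $p$-wave amplitudes become $\frac25D\nu/(x+\nu)$ for $M=0$ and $\frac15D(x/3-1)$ for $M=\pm1$. The first two expressions vanish in mean square as $N\to\infty$ and $\nu\to0$. The third has mean square $D^2/75$, saturating Eq. (13). All other elements keep their Born values, and so $\bar\sigma$ approaches $\sigma_6+\frac25\sigma_3$. This completes the proof of Eqs. (3) and (4). When $D\gg k_T^3\beta^4$ the function $q$ is unnecessary, and six levels added to $U^0$ suffice.

For $^{40}$K, the value $C_6=3897$ a.u. used in Ref. [2] gives $\beta=130\,a_0$. Near the zero crossing at 209 G, the Breit-Rabi moments of $|9/2,-9/2\rangle$ and $|9/2,-7/2\rangle$ are $1.00\,\mu_B$ and $0.89\,\mu_B$. Thus $D=0.43\,a_0$ and $\sigma_3=0.84\,a_0^2$. At 5 μK the peak is $1.1\times10^7a_0^2$, while Eq. (3) places the minimum between $0.07\,a_0^2$ and $0.34\,a_0^2$. The range of control is then $3\times10^7$ to $1.5\times10^8$. For comparison, nulling the scattering length alone leaves a $p$-wave term $72\pi b_1^2k_T^4$. The single-channel estimate $b_1\approx1.2\times10^6a_0^3$, from Eq. (25) of Ref. [3], limits that range to about $2\times10^4$. At 100 nK and $R=\beta$ we have $k_T^2R^3/D=0.12$ and $D/k_TR^2=0.17$. Equation (4) is then the relevant limit, and it gives a range of $1.6\times10^9$.

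These numbers are leading-order values. We have not computed the constants in the corrections, which may be appreciable at 5 μK, where $k_T\beta=0.14$. Equation (1) omits retardation, higher dispersion terms and the spin-changing part of the dipolar force. The thermal average is that of a nondegenerate gas, and a rethermalization experiment weights angles and energies somewhat differently. The optimal control is a construction within the model, and we have not identified its levels in the $^{40}$K spectrum.

In conclusion, we have found the limit of resonant control of ultracold collisions, exactly in two regimes and within a factor $14/3$ between them. Molecular levels can remove the van der Waals scattering in the $s$, $p$ and $d$ waves, but no short-range control can remove it in higher waves. Without magnetic moments, the range can therefore grow as $T^{-4}$, compared with $T^{-3}$ when only the scattering length is tuned, and no faster. In the regime of Eq. (4), the even-$l$ dipolar cross section cannot be reduced, whereas the odd-$l$ part can be lowered to exactly one fifth of its Born value. The exact constant in the crossover remains open. Of particular experimental interest is the alignment of $s$- and $p$-wave zeros with two control fields, which would remove the largest residual term in $^{40}$K at microkelvin temperatures.

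---

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] T. Loftus, C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin, Phys. Rev. Lett. **88**, 173201 (2002).

[3] D. J. M. Ahmed-Braun *et al.*, Phys. Rev. Research **3**, 033269 (2021), arXiv:2101.02700. Appendix E collects measurements of the 202 G resonance.

[4] N. T. Zinner and M. Thøgersen, Phys. Rev. A **80**, 023607 (2009).

[5] J. L. Bohn, M. Cavagnero, and C. Ticknor, New J. Phys. **11**, 055039 (2009).

[6] V. Roudnev and M. Cavagnero, Phys. Rev. A **79**, 014701 (2009), find a minimum threshold dipolar cross section numerically by varying a hard-core radius.

[7] B. Marcelis, B. Verhaar, and S. Kokkelmans, Phys. Rev. Lett. **100**, 153201 (2008).

[8] H. Wu and J. E. Thomas, Phys. Rev. A **86**, 063625 (2012).

[9] R. Fleury and A. Alù, Phys. Rev. B **87**, 045423 (2013); arXiv:1303.3509.

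[10] E. P. Wigner, Phys. Rev. **98**, 145 (1955).

[11] H. Hashemi *et al.*, Phys. Rev. A **86**, 013804 (2012); F. Monticone and A. Alù, Optica **3**, 718 (2016).

[12] S. Elhatisari, S. König, D. Lee, and H.-W. Hammer, Phys. Rev. A **87**, 052705 (2013).

[13] S. Zhu and S. Tan, arXiv:1304.3791; D. Shu, I. Simbotin, and R. Côté, arXiv:1703.07913.

[14] B. R. Levy and J. B. Keller, J. Math. Phys. **4**, 54 (1963); O. Hinckelmann and L. Spruch, Phys. Rev. A **3**, 642 (1971); B. Gao, Phys. Rev. A **58**, 4222 (1998); **80**, 012702 (2009).

[15] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, Cambridge, 1998).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
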